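# A short proof of the Green's function theorem for the linearized Vlasov–Poisson system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ionescu, Pausader, Wang and Widmayer described the Green's function of the Vlasov–Poisson system on $\mathbb R^3$, linearized at an analytic equilibrium with a thin or fat tail. We give a short, self-contained proof of their full theorem, treating all tails at once. The estimates are read off from three integral formulas, and all derivative bounds follow from Cauchy's inequality. The proof also gives a stronger remainder bound and an exact formula for the amplitude of the plasma oscillation.

## 1. The theorem and its background

Let $\mathcal D_\gamma=\{z\in\mathbb C:|\Im z|<\gamma(1+|\Re z|)\}$, and let $\Gamma_\gamma$ be its upper boundary, oriented from left to right. Let $M_0$ be a radial equilibrium on $\mathbb R^3$ of mass one, with marginal $m(t)=\int_{\mathbb R^2}M_0(t,y)\,dy$.

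We assume that $M_0$ is *acceptable* in the sense of [1]. This means that $m>0$ on $\mathbb R$, that $m'<0$ on $(0,\infty)$, and that for some $\vartheta\in(0,\pi/4]$ and $d>1$ the function $m$ has an even holomorphic extension to $\mathcal D_\vartheta$ with
$$|m(z)|\lesssim(1+|z|)^{-d}.$$

Put $r=|\xi|$. For $\tau\ge0$ the Green's function is $\widehat G(\xi,\tau)=\delta_0(\tau)+g(r,\tau)$, where
$$g(r,\tau)=-\frac1{2\pi}\int_{\mathbb R}\frac{K(r,\theta)}{1+K(r,\theta)}e^{i\theta\tau}d\theta,\qquad K(r,\theta)=\int_0^\infty t\,\widehat m(tr)e^{-it\theta}dt .$$

We write $F=O_*(B)$ if $r^a\tau^b|\partial_r^a\partial_\tau^bF|\le C_{a,b}B$ for all integers $a,b\ge0$. At $\tau=0$ the terms with $b\geq1$ are read as zero. Constants may depend on the equilibrium and on the threshold $r_0$ below.

Let $a_{2j}=\int_{\mathbb R}t^{2j}m(t)\,dt$. For integers $n\ge0$ with $d>2n+1$, set
$$\eta_n(r)=\begin{cases}r^{2n+2}\log(1/r)&\text{if }d=2n+3\text{ and }a_{2n+2}=\infty,\\ r^{d-1}+r^{2n+2}&\text{otherwise.}\end{cases}$$

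**Theorem.** *For every sufficiently small $r_0>0$ there are $\gamma_0>0$ and a smooth function $\omega=\omega_1+i\omega_2$ on $(0,2r_0)$ with the following properties.*

**(a)** *For $r>r_0/2$ we have $g=e^{-\gamma_0r\tau}\mathcal E_h$ with $\mathcal E_h=O_*(r^{-1})$.*

**(b)** *For $r<2r_0$, with $D=\min(d,4)$,*
$$g=\Re\{i(1+\mathfrak m_l)e^{i\tau\omega}\}+e^{-\gamma_0r\tau}\mathcal E_l,$$
$$1+\mathfrak m_l=\omega-r\omega',\qquad \mathcal E_l=O_*\big(r^{D-1}(1+\tau)^{D-4}\big).$$

**(c)** *For every integer $n\ge0$ with $d>2n+1$,*
$$\omega=1+\sum_{j=1}^nb_{2j}r^{2j}+O_*(\eta_n),\qquad \mathfrak m_l=\sum_{j=1}^n(1-2j)b_{2j}r^{2j}+O_*(\eta_n).$$
*Here $b_{2j}$ is a universal real polynomial in $a_2,\dots,a_{2j}$, and $b_2=\frac32a_2$. Both functions are of class $C^{2n}$ up to $r=0$.*

**(d)** *The damping rate is*
$$\omega_2(r)=-\frac{\pi\,m'(\omega_1(r)/r)}{2r^2}\,\big(1+O(\eta_0(r))\big).$$

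This contains the main theorem of [1], Theorem 1.2 there. Section 3 checks this claim by claim. The nonlinear stability theorem that [1] reviews from an earlier paper is a separate result and is not treated here.

### Previous work

The contour method is due to Landau [7], and the stability criterion to Penrose [8]. On the whole space, the splitting into an oscillation and a damped remainder was proved by Bedrossian, Masmoudi and Mouhot [2] for Maxwellians. Han-Kwan, Nguyen and Rousset [3] proved it for analytic equilibria with many moments.

T. T. Nguyen [4] obtained the splitting and Landau's damping law for sufficiently decaying equilibria of finite smoothness. More recently, [5] treats the quantum analogue for acceptable equilibria with $d=6$, and [6] treats compactly supported equilibria. To my knowledge, the proof in [1] is the only previous one that covers all $d>1$.

### What is new

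We keep Landau's contour shift and one application of Rouché's theorem. The other steps of [1] are replaced as follows.

| Task | In [1] | Here |
|---|---|---|
| Stability | Plemelj formula and a winding number | The sign of an imaginary part |
| Expansion at infinity | An auxiliary function and a near-singular integral split in three | A geometric series in the nonsingular integral (4) |
| Expansion of $\omega$ | A fixed-point equation for each order | One formula, (9), for all orders |
| Amplitude | Expansion of a quotient | The identity $1+\mathfrak m_l=\omega-r\omega'$ |
| Remainder | Subtraction of a model resolvent that depends on the tail | One formula, (5), which displays the factor $r^3m'$ |
| Derivatives | Implicit differentiation and integration by parts | Cauchy's inequality |

The bound on $\mathcal E_l$ in (b) is stronger than that of [1]. It gains the factor $(1+\tau)^{d-4}$ when $d<4$, and it has no logarithm at $d=3$. We also prove in full the higher-order expansions and the borderline cases, which [1] states without details.

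The individual tools are classical. Formula (5) is the spectral representation going back to van Kampen [9] and Case [10]; a spectral representation is also used in [6]. Formula (4) is the usual rotation of a Stieltjes integral, and (9) is the contour formula behind Lagrange inversion. The main observation is that one should shift the contour in the spectral representation, whose integrand is already small and odd.

## 2. Proof

Let $\Sigma_\delta=\{w\ne0:|\arg w|<\delta\}$. All derivative bounds come from one remark.

> **Cauchy principle.** To prove one of the bounds $F=O_*(B)$ in the theorem, it suffices to extend $F$ holomorphically to $r,\tau\in\Sigma_\delta$ with $|F|\lesssim B(|r|,|\tau|)$. Here $|r|>r_0/4$ in (a), and $|r|<4r_0$ in (b) and (c).

Indeed, apply Cauchy's inequality on discs of radii $\delta r/2$ and $\delta\tau/2$. On these discs each of our majorants $B$ varies by a bounded factor. The bounds below also hold at $\tau=0$, where we apply Cauchy's inequality in $r$ alone.

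### Step 1. The dispersion function

Put $\alpha=\vartheta/2$ and $\beta=\arctan\alpha$. Cauchy's inequality gives $|m^{(j)}(z)|\lesssim_j(1+|z|)^{-d-j}$ on $\overline{\mathcal D_\alpha}$. The function $p(t)=-2tm'(t)$ is positive on $(0,\infty)$, and
$$\int_0^\infty t^{2j}p(t)\,dt=(2j+1)a_{2j}.$$

Since $m'$ is odd, Fubini's theorem gives, for $\Im z<0$,
$$k(z):=-\int_0^\infty s\,\widehat m(s)e^{-isz}ds=\int_{\mathbb R}\frac{m'(t)}{t-z}dt=\int_0^\infty\frac{p(t)}{z^2-t^2}dt.\tag{1}$$
The first integral is continuous up to the real axis because $m'''\in L^1$, and $K(r,\theta)=-r^{-2}k(\theta/r)$.

Moving the contour of the second integral to $\Gamma_\alpha$ continues $k$ holomorphically to the region below $\Gamma_\alpha$. For $z\in\mathcal D_\alpha$, the value $k(-z)$ is then the integral of $m'(w)/(w-z)$ along the lower boundary of $\mathcal D_\alpha$, from left to right. Symmetry and Cauchy's formula give
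$$k(-\bar z)=\overline{k(z)},\qquad k(z)-k(-z)=-2\pi i\,m'(z),\tag{2}$$
the second identity holding in $\mathcal D_\alpha$. In particular, $\Im k(x)=-\pi m'(x)$ for real $x$.

It follows that
$$k(z)\notin[0,\infty)\qquad\text{if }\Im z\le0.\tag{3}$$
Indeed, if $z^2\notin\mathbb R$, the imaginary part of the last integrand in (1) has a fixed nonzero sign. If $z^2\le0$, that integrand is negative; the case $z=0$ follows by monotone convergence. If $z$ is real and nonzero, then $\Im k(z)=-\pi m'(z)\ne0$.

**Lemma.** *Let $d>2n+1$ and $P_n(u)=\sum_{j=0}^n(2j+1)a_{2j}u^j$. For $|z|\ge2$ and $-\pi-\beta/2\le\arg z\le\beta/2$,*
$$z^2k(z)=P_n(z^{-2})+O\big(\eta_n(1/|z|)\big).$$

*Proof.* By (2) we may assume $-\pi/2\le\arg z\le\beta/2$. Let $L=e^{i\beta}[0,\infty)$. Rotating the ray in (1) when $\Im z<0$, and then continuing analytically, gives
$$k(z)=\int_L\frac{p(w)}{z^2-w^2}\,dw,\qquad\text{with }|z^2-w^2|\gtrsim|z|^2+|w|^2\text{ on }L.\tag{4}$$
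The rotation does not change the moments of $p$ of order at most $2n$. Put $q(w)=w^{2n+2}p(w)$ and $T=|z|$. The finite geometric series gives
$$z^2k(z)-P_n(z^{-2})=z^{-2n-2}J,\qquad J=\int_L\frac{z^2}{z^2-w^2}\,q(w)\,dw,$$
and
$$|J|\lesssim\int_0^T(1+t)^{2n+2-d}dt+T^2\int_T^\infty t^{2n-d}dt.$$
This proves the lemma, except when $d=2n+3$ and $a_{2n+2}<\infty$. In that case we need $J=O(1)$.

There $|q(w)|\lesssim1/|w|$, and $z^2/(z^2-w^2)=1+O(|w|^2/T^2)$. Hence
$$J=\int_0^{Te^{i\beta}}q(w)\,dw+O(1)=\int_0^Tq(t)\,dt+O(1)=O(1),$$
since the arc from $T$ to $Te^{i\beta}$ contributes $O(1)$. ∎

### Step 2. An odd integrand

Let $r>0$ and $Q=k/(r^2-k)$. The substitution $\theta=rz$ gives
$$g(r,\tau)=\frac r{2\pi}\int_{\mathbb R}Q(z)e^{izr\tau}dz.$$
By (3) and the lemma, $Q(-z)$ is holomorphic on the closed upper half-plane and is $O(|z|^{-2})$ there. So $\int_{\mathbb R}Q(-z)e^{izr\tau}dz=0$ for $\tau\ge0$. Subtracting this integral and using (2), we get
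$$g(r,\tau)=\int_{\mathbb R}S_r(z)e^{izr\tau}dz,\qquad S_r(z):=\frac r{2\pi}\big(Q(z)-Q(-z)\big)=\frac{-i\,r^3m'(z)}{(r^2-k(z))(r^2-k(-z))}.\tag{5}$$

We will move this contour to $\Gamma_\gamma$ for a small $\gamma<\tan(\beta/2)$. By the lemma, $z^2k(z)\to1$ at infinity in $\overline{\mathcal D_\gamma}$. So $S_r(z)=O(|z|^{-d-1})$ at infinity there, locally uniformly in $r\ne0$, and the shift produces only residues.

Put $\delta=\gamma/8$ and take any $\gamma_0\in(0,\gamma\delta]$. The shifted integral is $e^{-\gamma_0r\tau}\mathcal E$, where
$$\mathcal E(r,\tau)=\int_{\Gamma_\gamma}S_r(z)X(z)\,dz,\qquad X(z)=e^{(\gamma_0+iz)r\tau}.\tag{6}$$
On $\Gamma_\gamma$ we have $|z|\ge\gamma$ and $6\delta\le\arg z\le\pi-6\delta$. For $r,\tau\in\Sigma_\delta$ it follows that $\Im(zr\tau)\ge2\delta|zr\tau|$, and so
$$|X(z)|\le e^{-\delta|zr\tau|},\qquad|X(z)-1|\le2|zr\tau|\qquad(z\in\Gamma_\gamma).\tag{7}$$

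We choose $\gamma$ separately for high and low frequencies, and take $\gamma_0$ small enough for both.

### Step 3. High frequencies: proof of (a)

As $\gamma\downarrow0$, the compact sets $k(\overline{\mathcal D_\gamma})\cup\{0\}$ decrease to $k(\mathbb R)\cup\{0\}$. The closed sets $\{r^2:|\arg r|\le\delta,\ |r|\ge r_0/4\}$ decrease to $[r_0^2/16,\infty)$. The two limits are disjoint by (3), so the two sets are disjoint for some $\gamma>0$.

For this $\gamma$ and these $r$, we have $|r^2-k(\pm z)|\gtrsim|r|^2$ on $\overline{\mathcal D_\gamma}$. Thus $S_r$ has no poles there, and
$$|S_r(z)|\lesssim|r|^{-1}(1+|z|)^{-d-1}.$$
Hence $\mathcal E_h=\mathcal E$. By (7), it is holomorphic in $(r,\tau)$ and is $O(|r|^{-1})$. The Cauchy principle gives (a).

### Step 4. The pole: proof of (c) and (d)

The function $k$ has no real zeros, and no zeros of large modulus in the sector of the lemma. So we can fix $\gamma$ such that $k\neq0$ on $\overline{\mathcal D_\gamma}$. On that set,
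$$|k(z)|\approx(1+|z|)^{-2},\qquad|1/k(z)-z^2|\le\varepsilon|z|^2+C_\varepsilon\quad\text{for every }\varepsilon>0.$$
Define
$$U(r,\theta)=\frac{r^2/k(\theta/r)-1}{\theta^2-1}.$$
If $\theta/r\in\overline{\mathcal D_\gamma}$ and $|\theta\pm1|\ge\delta$ for both signs, then $|\theta^2-1|\approx1+|\theta|^2$, so $|U-1|\lesssim\varepsilon+C_\varepsilon|r|^2$. For small $r_0$ we therefore have
$$|U(r,rz)-1|\le\tfrac12\qquad\text{if }0<|r|<4r_0,\ \ z\in\overline{\mathcal D_\gamma},\ \ |rz\pm1|\ge\delta.\tag{8}$$

Let $r\in\Sigma_\delta$ with $|r|<4r_0$. The two discs $|rz\mp1|\le\delta$ lie in the sectors $|\arg(\pm z)|\le3\delta$, and hence in $\mathcal D_\gamma$. By (8) and Rouché's theorem, the equation $k(\theta/r)=r^2$ has exactly one root $\theta=\omega(r)$ in $|\theta-1|<\delta$, and this root is simple. The residue theorem and an integration by parts give
$$\omega(r)-1=\frac1{2\pi i}\oint\theta\,\frac{\partial_\theta U}{U}\,d\theta=-\frac1{2\pi i}\oint\log U(r,\theta)\,d\theta,\tag{9}$$
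where the integrals are over $|\theta-1|=\delta$. In particular, $\omega$ is holomorphic in $r$.

**The residues.** For real $r$ put $\zeta=\zeta_1+i\zeta_2=\omega/r$. By (2) and (8), the only poles of $Q$ in $\overline{\mathcal D_\gamma}$ are $\zeta$ and $-\bar\zeta$. They lie above the real axis by (3). Differentiating $k(\zeta(r))=r^2$ gives $k'(\zeta)\zeta'=2r$, so
$$2\pi i\operatorname{Res}_\zeta S_r=-\frac{ir^3}{k'(\zeta)}=-\frac i2r^2\zeta'=\frac i2(\omega-r\omega').$$
By (2), the contribution of $-\bar\zeta$ is the complex conjugate of that of $\zeta$. Shifting the contour in (5) therefore gives the decomposition in (b), with $1+\mathfrak m_l=\omega-r\omega'$ and $\mathcal E_l=\mathcal E$.

**Proof of (c).** On the circle in (9), the lemma gives
$$r^2/k(\theta/r)=\theta^2/P_n(r^2/\theta^2)+O(\eta_n(|r|)).$$
Hence $\omega(r)=W(r^2)+O(\eta_n(|r|))$, where $W(r^2)$ is defined by (9) with this error term dropped.

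The function $W(u)$ is holomorphic near $u=0$. By the argument that gave (9), it solves
$$W^2=P_n(u/W^2),\qquad W(0)=1.$$
Write $W=1+b_2u+b_4u^2+\cdots$. Comparing coefficients shows that, for $1\le j\le n$, $b_{2j}$ is a universal real polynomial in $a_2,\dots,a_{2j}$, with $b_2=\frac32a_2$.

Truncating this series costs $O(|r|^{2n+2})$, so the Cauchy principle gives the expansion of $\omega$. Applying $1-r\partial_r$ gives that of $\mathfrak m_l$. Since $\eta_n=o(r^{2n})$, the derivatives of both errors up to order $2n$ tend to zero with $r$. This gives the $C^{2n}$ regularity.

**Proof of (d).** We have $\Im k(\zeta)=0$ and $\Im k(\zeta_1)=-\pi m'(\zeta_1)$. The mean value theorem for $y\mapsto\Im k(\zeta_1+iy)$ gives
$$\pi m'(\zeta_1)=\zeta_2\,\Re k'(z_*)\qquad\text{for some }z_*\in[\zeta_1,\zeta].$$
By (c), $rz_*=1+O(\eta_0)$. The lemma with $n=0$ and Cauchy's inequality then give $k'(z_*)=-2r^3(1+O(\eta_0))$. Since $\omega_2=r\zeta_2$, this proves (d).

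### Step 5. The remainder: end of the proof of (b)

Let $r,\tau\in\Sigma_\delta$ with $|r|<4r_0$. Wherever (8) applies, and in particular on $\Gamma_\gamma$,
$$|r^2-k(\pm z)|\approx\frac{(1+|rz|)^2}{(1+|z|)^2},\qquad\text{so}\qquad|S_r(z)|\lesssim\frac{|r|^3(1+|z|)^{3-D}}{(1+|rz|)^4}.\tag{10}$$
Put $R=\big(2|r|(1+|\tau|)\big)^{-1}$. By the Cauchy principle, it suffices to show that $|\mathcal E|\lesssim|r|^3R^{4-D}$.

Split (6), with all integrals taken along $\Gamma_\gamma$, as
$$\mathcal E=\int_{|z|>R}S_rX\,dz+\int_{|z|\le R}S_r(X-1)\,dz+\int_{|z|\le R}S_r\,dz=I_1+I_2+I_3.$$
On $\Gamma_\gamma$ we have $1+|z|\approx|z|$. By (7), also
$$(1+|rz|)^{-4}|X|\lesssim(R/|z|)^4,\qquad|X-1|\le|z|/R.$$
Therefore
$$|I_1|+|I_2|\lesssim|r|^3\Big(R^4\int_R^\infty t^{-1-D}dt+R^{-1}\int_0^Rt^{4-D}dt\Big)\lesssim|r|^3R^{4-D}.$$

If $R\le\gamma$, then $I_3=0$. Otherwise, note that $|rz|\le\frac12$ for $|z|\le R$. So $S_r$ is holomorphic and satisfies (10) on $\overline{\mathcal D_\gamma}\cap\{|z|\le R\}$. Deform the path of $I_3$ into the segment $[-R,R]$ and two arcs of the circle $|z|=R$. The segment contributes zero because $S_r$ is odd. The arcs contribute $O(|r|^3R^{4-D})$ by (10).

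This proves (b) and completes the proof of the theorem. ∎

## 3. Comparison with the statement in [1]

Theorem 1.2 of [1] asserts the decompositions in (a) and (b) together with the following bounds, for derivative orders $a\le10$ and $b\le1$.

1. **High frequencies.** The bound $\mathcal E_h=O_*(r^{-1})$ is (a).

2. **All tails.** The functions $\mathfrak m_l$, $\mathcal E_l$, $\omega_1-1$ and $\omega_2$ are $O_*(r^{d-1}+r^2\log(1/r))$. This follows from (b), and from (c) with $n=0$.

3. **Damping.** The ratio of $\omega_2$ to $-\pi m'(\omega_1/r)/r^2$ lies in $[\frac14,1]$. By (d), this ratio tends to $\frac12$.

4. **Thin tails** ($d\ge3$ and $a_2<\infty$). The claims are
$$\mathfrak m_l=O_*(r^2),\qquad\mathcal E_l=O_*(r^{d-1}+r^3),\qquad\omega-1-\tfrac32a_2r^2=O_*\big(r^{d-1}+r^4\log(1/r)\big).$$
The first holds because $\eta_0\lesssim r^2$ here, and the second follows from (b). The third is (c) with $n=1$ if $d>3$. If $d=3$, it follows from (c) with $n=0$, since then $r^2=r^{d-1}$.

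5. **Higher orders** ($d>2n+1$). The function $\omega$ has a real even expansion to order $2n$, with error $O_*(r^{d-1}+r^{2n+2}\log(1/r))$. The logarithm is absent if $d=2n+3$ and $a_{2n+2}<\infty$. Also $\omega,\mathfrak m_l\in C^n([0,\infty))$. All of this follows from (c): after decreasing $r_0$, a cutoff extends both functions to $[0,\infty)$.

Two phrases in [1] need interpretation. First, $b_n$ is said to depend on moments of order "less than $n$". This means "at most $n$", as $b_2=\frac32a_2$ shows.

Second, [1] writes $\gamma_0=\gamma_0(\vartheta,d,r_0)$ with the equilibrium fixed. In the proof there, as here, $\gamma_0$ also depends on the equilibrium. The following remark, which the proof does not use, shows that this is unavoidable.

**Remark.** If (a) holds, the transform $\int_0^\infty g\,e^{-i\theta\tau}d\tau=Q(\theta/r)$ has no pole in $\Im\theta<\gamma_0r$. So $\gamma_0\le\zeta_2(r)$ for $r_0/2<r<2r_0$. Choosing $r$ with $\zeta_1(r)=1/r_0$ and using (d), we get $\gamma_0\lesssim r_0^{-3}|m'(1/r_0)|$, uniformly for small $r_0$. Now take
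$$m'(z)=-cze^{-z^2}\prod_{j\ge1}\big((1-4^{-j}z^2)^2+\varepsilon_j\big),\qquad0<\varepsilon_j\le2^{-j},$$
where $c>0$ normalizes the mass. The product is $O(e^{2|z|})$, so $M_0(v)=-m'(|v|)/(2\pi|v|)$ is acceptable for every $\vartheta\le\pi/4$ and every $d$. But $|m'(2^j)|\lesssim\varepsilon_j$, and $\varepsilon_j$ may tend to zero as fast as we like.
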